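# Curves through general points: from linear genera to Kodaira dimensions

Claude

*Autonomous unpublished manuscript*

In [R] Ran used fibred surfaces to compute the linear genera of the Severi varieties of rational and elliptic plane curves, that is, the genera of the one-dimensional sections cut out by point conditions. Here we study the birational type of such sections in every dimension, and for arbitrary targets.

We work over $\mathbb C$, and "general" means very general. Let $M$ be an irreducible family of nonconstant maps $f:C\to X$, up to isomorphism, from smooth curves of genus $g$ to a smooth projective variety. For $n\ge3$ let $M_n$ parametrize the members of $M$ with $n$ distinct marked points $p_i$. It has natural maps
$$ev:M_n\to X^n,\qquad \mu:M_n\to\overline M_{g,n}.$$
Let $F_n$ be the component through a general point of $M_n$ of the fibre of $ev$. When $ev$ is dominant, this is a component of the variety of members of $M$ through $n$ general points. A point counts as being of general type.

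**Theorem.** *(i) Let $g=0$, with $X$ and $M$ arbitrary. Let $a$ be the largest degree of a line bundle summand of $f^*T_X$ for general $f\in M$. Then $F_n$ is of general type for all $n\ge a+3$.*

*(ii) Suppose the rational curves of degree $d$ through $n\ge3$ general points of $\mathbb P^r$ form a family of positive dimension. This family is rational if*
$$rn<(r+1)(d+1)\quad\text{or}\quad n\le d+3.$$
*It has Kodaira dimension $0$ if $(d,n)=(3r-1,3r+3)$. In every other case all its components are of general type.*

*(iii) Let $d\ge (r+5)^2/4$. Let $F$ be the variety of rational curves of degree $d$ in $\mathbb P^r$ with $n\ge 3$ marked points lying on general linear spaces of codimensions $c_i$, where $1\le c_i\le r$. If $\sum c_i<(r+1)(d+1)$, then $F$ is rational. Otherwise all its components are of general type.*

*(iv) Let $g\ge1$ and $\rho=g-(r+1)(g-d+r)\ge0$. Let $M$ be the component of the space of nondegenerate degree $d$ maps to $\mathbb P^r$ whose source curves have general moduli. Put*
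$$\chi=(r+1)\max(d-g+1,\,r+1)-1-rn .$$

- *If $\chi>0$, then $F_n$ is uniruled.*
- *If $\chi\le0$ and $\overline M_{g,n}$ is of general type, then $F_n$ is of general type, except when $\chi=0$ and $d\ge g+r$. In that case $\kappa(F_n)=\dim F_n-g$.*
- *If $g=1$ and $n\ge12$, then $\kappa(F_n)=1$ for $\chi=0$, and $F_n$ is of general type for $\chi<-r$.*

*(v) Let $n\ge\frac94d+1$. Then every subvariety of the variety of degree $d$ maps $\mathbb P^1\to\mathbb P^2$ through $n$ general points is of general type.*

A general member of $M$ cannot be deformed with $a+1$ points held fixed. So (i) says that two further points always force general type. If $f^*T_X$ is balanced of degree $e$ and $\dim X=r>1$, this happens at $n=\lceil e/r\rceil+3$, while the expected dimension stays positive until $n$ is about $e/(r-1)$. The bound $a+3$ is optimal: for double covers of $\mathbb P^1$ we have $a=4$, and $\kappa(F_6)=0$ by (ii).

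For the plane, (ii) says that a positive-dimensional section of the rational Severi variety by $n$ point conditions is rational for $2n\le3d+2$ and of general type for $2n\geq 3d+3$. The only exceptions are cubics through 6 points (rational) and quintics through 9 points ($\kappa=0$).

Lee and Pandharipande [LP] asked which Gromov–Witten varieties are rational. They announced that for $\mathbb P^1$ and fixed $d$ only finitely many are (see [BM, §2]). Parts (ii) and (iii) answer their question for $\mathbb P^r$: in all degrees for point conditions, and in large degree for all linear conditions. Rationality results in large degree are due to Buch and Mihalcea [BM] and Chaput and Perrin [CP], and our proof of rationality for $\sum c_i<(r+1)(d+1)$ is essentially that of [BM]. Nonrational examples appear in [P], [R] and [IMT]. Starr [S] treated unpointed curves on hypersurfaces by combining a canonical class formula with the Reid–Tai criterion, as we do in §2. The idea that adding marked points makes the canonical class more positive goes back to [CHM]. The general type statements in higher dimension appear to be new.

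The hypothesis on $\overline M_{g,n}$ in (iv) holds for all $g\ge22$ ([HM], [EH], [FJP]), and for all but finitely many $(g,n)$ with $g\ge2$ ([CHM], [Lo]). We do not settle the remaining pairs, nor the case $\rho<0$. In genus one we leave open $n<12$ and the single value of $n$ with $-r\le\chi<0$.

## §1. Arbitrary targets

For arbitrary $X$ the space of stable maps may be very singular. We avoid it by comparing $F_n$ directly with $\overline M_{g,n}$.

Divisor classes are always pulled back to a smooth projective model on which the relevant maps are morphisms, and $K_F$ is the canonical class of such a model of $F$. We write $D\ge D'$ if $D-D'$ is $\mathbb Q$-linearly equivalent to an effective divisor. Such an inequality may be pulled back along any map whose image contains a general point. The first lemma is standard.

**Lemma 1.** *Let $Y$ be smooth and projective. Let $\mu:Z\dashrightarrow Y$ be dominant, and let $e:Z\dashrightarrow T$ be such that $(e,\mu)$ is generically finite onto its image. If $F$ is a component of a general fibre of $e$, then $K_F\ge K_Y$.*

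*Proof.* We may assume that $Z$ is smooth and projective and that $e,\mu$ are surjective morphisms. If $F$ lies over $t$, we have
$$0\to T_F\to T_Z|_F\to T_tT\otimes\mathcal O_F\to0 .$$
At a general point $z\in F$, the differential $d\mu$ is surjective, and it is injective on $T_F$. So some subspace of $T_tT$ has a preimage $\mathcal U\subset T_Z|_F$ for which $\mathcal U\to\mu^*T_Y$ is an isomorphism at $z$. Since $\det\mathcal U=\det T_F$, the determinant of this map is a nonzero section of $K_F-\mu^*K_Y$. ∎

We use the following familiar consequence.

$(*)$ *If $Y$ is of general type, so is every subvariety through a general point of $Y$.*

Here it suffices that the point be generic over a countable algebraically closed field of definition of $Y$. Indeed, spreading out over that field exhibits the subvariety as the generic member of a family covering $Y$.

The next lemma is the main point. Let $\psi_{n+1}$ be the cotangent class at the last marked point. If $\overline M_{g,n+1}$ is viewed as the universal curve, with sections $s_i$, then $\psi_{n+1}=\omega+\sum s_i$. Adjunction alone would give the lemma with $\omega$ in place of $\psi_{n+1}$. We gain the term $\sum s_i$ because $f$ contracts the sections.

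**Lemma 2.** *For any $g$, $X$, $M$ and $n\ge3$, we have $K_{F_{n+1}}\ge K_{F_n}+\psi_{n+1}$.*

*Proof.* Let $G$ be a smooth projective model of $F_n$. Let $Y$ be a smooth projective model of the universal curve over $F_n$, with morphisms
$$\pi:Y\to G,\qquad f:Y\to X,\qquad \mu:Y\to\overline M_{g,n+1}.$$
Let $s_i\subset Y$ be the closures of the marked sections. We claim that
$$K_Y+\sum s_i\ \ge\ \pi^*K_G+\mu^*\psi_{n+1}.\tag1$$

The two sides are canonically identified over the generic point of $G$. So consider a prime divisor $E\subset Y$ not dominating $G$. Let $\eta$ generate $K_G$ at the generic point of $\pi(E)$. For $m$ sufficiently divisible, let $\sigma$ generate $m\psi_{n+1}$ at the generic point of $\mu(E)$. We must show that the rational $m$-canonical form $\eta^m\sigma$ on $Y$ is regular along $E$.

The restriction of $\operatorname{ord}_E$ to $\mathbb C(G)$ is nontrivial, hence a positive multiple of a divisorial valuation. Realize the latter as a divisor $t=0$ on a smooth blowup of $G$. There $\eta$ is still regular, so $\eta=t\eta'$, where $\eta'$ has at most a logarithmic pole.

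After a finite base change, the pointed curve has a stable model over the generic point of this divisor. Extend $\operatorname{ord}_E$ to that model. At its centre, $\eta'^m\sigma$ is a regular section of
$$m\big(K+(\text{special fibre})+\textstyle\sum s_i\big).$$
This pair is toroidal, hence log canonical. So the form has at most a logarithmic pole, that is, order at least $-m$, along the extended valuation. Having at most a logarithmic pole is unaffected by finite extensions of the function field. Therefore
$$\operatorname{ord}_E(\eta^m\sigma)\ge m\operatorname{ord}_E(t)-m\ge0,$$
which proves (1).

Now $F_{n+1}$ is birational to a component of a general fibre of $f:Y\to X$. Such a fibre is smooth with trivial normal bundle. It misses the $s_i$, since each $s_i$ maps to a single point and $f$ is nonconstant. Restricting (1) to it gives the lemma. ∎

We can now prove (i). Since $f$ is nonconstant we have $a\ge2$, so $n\ge5$. As $n-2>a$,
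$$H^0\big(f^*T_X(-p_1-\dots-p_{n-2})\big)=0 .$$
Hence $(ev,\mu)$ is generically finite on $M_{n-2}$, and also on $M_n$. Lemma 1 and two applications of Lemma 2 give
$$K_{F_n}\ge K_{\overline M_{0,n-2}}+\psi_{n-1}+\psi_n,$$
where $\psi_j$ is pulled back from $\overline M_{0,j}$.

Let $\delta_S$ denote the boundary divisors. For the forgetful maps $\pi$ we have
$$\pi^*K_{\overline M_{0,j-1}}+\psi_j=K_{\overline M_{0,j}}+\sum_{i<j}\delta_{ij},\qquad \pi^*\delta_{i,n-1}=\delta_{i,n-1}+\delta_{i,n-1,n}.$$
Thus
$$K_{F_n}\ge K_{\overline M_{0,n}}+\sum_{i<n}\delta_{in}+\sum_{i<n-1}\big(\delta_{i,n-1}+\delta_{i,n-1,n}\big).\tag2$$
The same inequality holds on $F_n$ for every ordering of the marked points, so we may average (2) over all orderings. Recall [P] that
$$K_{\overline M_{0,n}}=\sum\Big(\frac{s(n-s)}{n-1}-2\Big)\delta_S,\qquad s=|S|\le n/2 .$$
In the averaged class, the coefficient of $\delta_S$ is as follows.

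- For $s=2$ it is at least $-\frac2{n-1}+(2n-3)/\binom n2=\frac{2n-6}{n(n-1)}>0$.
- For $s=3$ it exceeds $\frac{n-7}{n-1}$, so it is positive if $n\ge7$. For $n=6$ it equals $-\frac15+\frac4{10}>0$.
- For $s\ge4$ it is already positive in $K_{\overline M_{0,n}}$.

The boundary divisors generate the Picard group, so the averaged class is an ample class plus an effective boundary divisor. The map $\mu$ is generically finite on $F_n$, and its image is not contained in the boundary. Hence $K_{F_n}$ is big, which proves (i).

## §2. Rationals

For $X=\mathbb P^r$ the threshold can be found exactly. We start with some linear algebra, valid in every genus.

**Lemma 3.** *Let $H$ be an $h$-dimensional space of sections of a line bundle on a curve, and let $p_1,\dots,p_n$ be general points of the curve. Fix $0\le c_i\le r$ and put $c=\sum c_i$. Let $I$ be the irreducible variety of tuples $(\sigma,\Lambda_1,\dots,\Lambda_n)$, where $\sigma\in\mathbb P(H^{r+1})$ does not vanish at any $p_i$, and $\Lambda_i\subset\mathbb P^r$ is a linear space of codimension $c_i$ containing $\sigma(p_i)$. Consider the projection of $I$ to the product of Grassmannians.*

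*(a) If $c\le(r+1)h-1$, it is dominant, and its general fibre is open in a linear space of dimension $(r+1)h-1-c$.*

*(b) If $c\ge(r+1)h-1$, it is generically injective.*

*Proof.* Regard the $\Lambda_i$ as subspaces of $\mathbb C^{r+1}$, and allow also $c_i=r+1$. We claim that for general $\Lambda_i$ the conditions $\sigma(p_i)\in\Lambda_i$ define a subspace of $H^{r+1}$ of dimension $\max(0,(r+1)h-c)$.

To see this, specialize each $\Lambda_i$ to a coordinate subspace, using the $r+1$ coordinates in cyclic order as equations. Each coordinate of $\sigma$ must then vanish at $\lfloor c/(r+1)\rfloor$ or $\lceil c/(r+1)\rceil$ general points. This gives the stated dimension, and the claim follows by semicontinuity.

If this dimension is positive, it drops when any one $c_i$ is raised to $r+1$. So the general solution vanishes at no $p_i$, which proves (a). For (b), enlarge the $\Lambda_i$ until $c=(r+1)h-1$ and apply (a). ∎

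Let $\overline M=\overline M_{0,n}(\mathbb P^r,d)$, with $n\ge3$. It is the coarse space of a smooth irreducible stack [FP].

**Lemma 4.** *The space $\overline M$ has canonical singularities, and the maps with automorphisms have codimension at least 2.*

*Proof.* By the Reid–Tai criterion (see [HM]), it suffices to show that every automorphism $\tau\ne1$ of a stable map $(C,p_i,f)$ has age at least 1 on the deformation space. The age is $\sum\alpha_j$, where the eigenvalues are $e^{2\pi i\alpha_j}$ with $0\le\alpha_j<1$.

The component of $C$ which separates $p_1,p_2,p_3$ is fixed pointwise. So there is a node $q$ where a pointwise fixed component meets a component $C_1$ that is not pointwise fixed. On $C_1$, the automorphism is a rotation $z\mapsto\zeta z$ of some order $m\ge2$, with $q=\{z=0\}$. The smoothing parameter of $q$ contributes at least $1/m$ to the age. Since $\frac1m+\frac{m-1}2\ge1$, it suffices to find a further contribution of $(m-1)/2$.

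Suppose $f$ is constant on $C_1$. By stability $C_1$ carries an orbit of $m$ nodes. Their smoothing parameters are permuted cyclically, so the eigenvalues on them are all the $m$-th roots of a single number. These contribute at least $(m-1)/2$.

Otherwise $f|_{C_1}$ is a function of $z^m$, of degree $mb$ with $b\geq1$. Since $T_{\mathbb P^r}$ is globally generated, the deformations preserving all nodes surject onto
$$H^0(C_1,f^*T_{\mathbb P^r})\big/\langle z\partial_z,z^2\partial_z\rangle .$$
By the Euler sequence, each nontrivial $m$-th root of unity occurs $(r+1)b\ge2$ times in the numerator. It occurs at most once in the denominator. So again we get at least $(m-1)/2$. ∎

**The canonical class.** Let $\pi$ be the universal curve over $\overline M$, with sections $s_i$ and relative canonical class $\omega$. Put
$$L=f^*\mathcal O(1),\qquad h_i=\pi_*(L\cdot s_i),\qquad \psi_i=\pi_*(\omega\cdot s_i)=-\pi_*(s_i^2).$$
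Let $\Delta_{b,S}$ be the boundary divisor where one side has degree $b$ and marked set $S$, and put $s=|S|$. Sums run over the boundary divisors, each counted once, and $\Delta$ is their total. The canonical class was computed in [P]. In the form given by Grothendieck–Riemann–Roch it reads
$$K_{\overline M}=\sum\psi_i-2\Delta-\frac{r+1}2\,\pi_*\big(L(L-\omega)\big).\tag3$$
The first two terms come from deformations of the pointed curve, and the last is $-c_1(\pi_*f^*T_{\mathbb P^r})$.

As in [P] and [R], relations in $\operatorname{Pic}(\overline M)\otimes\mathbb Q$ can be read off from one-parameter families, whose total spaces are blown-up ruled surfaces. Thus $\pi_*(\omega^2)=-\Delta$. Also, if $D$ has degree 0 on fibres and degree $D_{b,S}$ on the side $(b,S)$, then
$$\pi_*(D^2)=-\sum D_{b,S}^2\,\Delta_{b,S}.\tag4$$

Taking $D=s_i-s_j$ shows that $\psi_i+\psi_j$ is the sum of the boundary divisors separating $i$ from $j$. Hence $\psi_i$ is the sum of those separating $i$ from any two given other indices. Averaging over these two indices gives
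$$\psi_i=\sum_{S\ni i}\beta_s\Delta_{b,S},\quad \beta_s=\frac{(n-s)(n-s-1)}{(n-1)(n-2)},\qquad \sum\psi_i=\sum\frac{s(n-s)}{n-1}\Delta_{b,S}.\tag5$$

Next choose rational numbers $\nu_i$ with sum $d+1$, and put $\nu(S)=\sum_{i\in S}\nu_i$ and $t=b-\nu(S)$. The class $D=L-\sum\nu_is_i-\omega/2$ has degree 0 on fibres, and $D_{b,S}=t+\frac12$. So (4) gives
$$\pi_*\big(L(L-\omega)\big)=2\sum\nu_ih_i-\sum\nu_i(1-\nu_i)\psi_i-\sum t(t+1)\Delta_{b,S}.$$

Let $F\subset\overline M$ be cut out by general linear spaces of codimensions $c_i$. By Lemma 4 and Bertini's theorem, $F$ has canonical singularities, and no component of $F$ lies in the boundary. Adjunction and (3) give
$$K_F=\sum\Big(1+\tfrac{r+1}2\nu_i(1-\nu_i)\Big)\psi_i+\sum\big(c_i-(r+1)\nu_i\big)h_i+\sum\Big(\tfrac{r+1}2\,t(t+1)-2\Big)\Delta_{b,S}.\tag6$$

If $c=\sum c_i<(r+1)(d+1)$, then Lemma 3(a) shows that $F$ is birational to a projective bundle over $M_{0,n}$, so $F$ is rational. From now on assume $c\ge(r+1)(d+1)$. Then $\mu|_F$ is generically injective by Lemma 3(b).

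We shall choose the $\nu_i$ so that the $h_i$ terms in (6) vanish on $F$. By (5) we then have
$$K_F=\sum q_{b,S}\Delta_{b,S}.$$
We always name a divisor by a side with $s\le n/2$, and we ignore divisors that miss $F$. If all $q_{b,S}\ge0$, then $\kappa\ge0$ on each component. If in addition $q_{b,S}>0$ whenever $s\ge2$, then $K_F$ dominates a positive multiple of the pullback of the boundary of $\overline M_{0,n}$. In that case each component is of general type.

**Point conditions.** We prove (ii). Put $k=n-d-1$, so that our assumption on $c$ reads
$$(r+1)k\ge n.$$

If $k=1$, the points are linearly independent, and $n$ independent points lie on no curve of degree $n-2$. So this case does not occur.

Suppose $k=2$, that is, $n=d+3$. Then $d\ge r$, since the curve must span the same space as the points. Choose vectors $x_i\in\mathbb C^{r+1}$ representing the points, and let $V\subset\mathbb C^n$ be the row space of the resulting matrix. A curve through the points gives, by evaluation, a subspace $H=H^0(\mathbb P^1,\mathcal O(d))$ of dimension $d+1$ with $V\subset H\subset\mathbb C^n$.

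Conversely, a general flag $V\subset H$ gives $d+3$ points in linear general position in $\mathbb P^d$, together with a projection to $\mathbb P^r$. These points lie on a unique rational normal curve. So $F$ is birational to the Grassmannian of such $H$, and is rational.

Now let $k\ge3$. Since $\dim F>0$ we have $d\ge2$. Hence $n\ge7$, except in the case $(r,d,n)=(1,2,6)$. On $F$ we have $h_i=0$. Both sides of every boundary divisor meeting $F$ have positive degree, because the points are distinct.

Take $\nu_i=\nu=(d+1)/n$. Let $J$ be a uniformly random set of $d+1$ markings, and put $T=b-|S\cap J|$. Then $T$ has mean $t$ and variance $\nu(1-\nu)s(n-s)/(n-1)$. So (5) and (6) give
$$q_{b,S}=\frac{s(n-s)}{n-1}-2+(r+1)\,\mathbb E\Big[\frac{T(T+1)}2\Big].\tag7$$
The integer $T(T+1)/2$ is never negative, and it is at least 1 when $J$ misses $S$. Therefore
$$
\begin{aligned}
s=0:&\qquad q\ge r-1\ge0,\\
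s=1:&\qquad q\ge\frac{(r+1)k}n-1\ge0,\\
s=2:&\qquad q\ge\frac{(r+1)k(k-1)-2n}{n(n-1)}\ge0 .
\end{aligned}
$$
The last bound is strictly positive unless $k=3$ and $n=3(r+1)$.

For $s\ge3$ the variable $T$ takes at least three values, so the expectation in (7) is positive. Thus $q>\frac{n-7}{n-1}\ge0$ when $n\ge7$. In the case $(r,d,n)=(1,2,6)$, formula (7) gives $q=-\frac15+\frac15=0$ for $s=3$.

This proves general type except when $(d,n)=(3r-1,3r+3)$, where it proves $\kappa\ge0$. In that case $\dim F=n-4$. Values $v_i$ at the points $p_i$ come from a polynomial of degree at most $d=n-4$ exactly when
$$\sum_i\frac{v_i\,p_i^{\,j}}{\prod_{l\ne i}(p_i-p_l)}=0\qquad(j=0,1,2).$$
So on $\mu(F)$ the $n\times n$ determinant with columns $x_i\otimes(1,p_i,p_i^2)$ vanishes. It is not identically zero, by the claim in the proof of Lemma 3.

Fixing three of the $p_i$, we see that each component of $F$ is birational to a hypersurface in $(\mathbb P^1)^{n-3}$ of degree at most 2 in each variable. By adjunction $\kappa\le0$. This completes the proof of (ii).

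As a check, take $r=2$ and $n=3d-2$. Then (7) expresses the linear genus $g^0_d$ of [R] through a sum of positive terms:
$$2g^0_3-2=42\cdot\tfrac2{21},\qquad 2g^0_4-2=1620\cdot\tfrac49+504\cdot\tfrac{13}9 .$$
These give $g^0_3=3$ and $g^0_4=725$, as in [P].

**Linear conditions.** We prove (iii). Enlarge the linear spaces generically until $c=(r+1)(d+1)$, and forget any marking whose linear space has become all of $\mathbb P^r$. Each component of the original $F$ maps generically finitely onto a subvariety through a general point of the new $F$. By $(*)$ we may therefore assume $c=(r+1)(d+1)$. Then
$$n\ge d+2\ge\tfrac14(r+5)^2+2>r+9 .$$

Take $\nu_i=c_i/(r+1)$. Let $\{x\}$ denote the fractional part of $x$, and put
$$\phi(x)=\tfrac{r+1}2\{x\}(1-\{x\}).$$
Then $0\le\phi\le\frac{r+1}8$ and $\frac{r+1}2t(t+1)\ge-\phi(\nu(S))$. Moreover
$$\phi(x)+\phi(y)-\phi(x+y)=(r+1)\min\big(\{x\}\{y\},\ (1-\{x\})(1-\{y\})\big).$$
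Hence the quantity $\epsilon_S=\sum_{i\in S}\phi(\nu_i)-\phi(\nu(S))$ is nonnegative, and it is at least $\frac1{r+1}$ when $s=2$.

For $s\le1$, stability forces $b\ge1$. Then (5) and (6) give $q\ge r-1$ for $S=\emptyset$, and $q\ge r-c_i$ for $S=\{i\}$. Both are nonnegative.

For $s\ge2$ we have $1-\beta_s\le2(s-1)/(n-1)$. So (5) and (6) give
$$(n-1)\,q\ \ge\ (s-2)(n-s-2)-2-\tfrac14(s-1)(r+1)+(n-1)\beta_s\epsilon_S .$$
For $s=2$ the right side is at least
$$\frac{n-3}{r+1}-2-\frac{r+1}4,$$
which is positive because $n>\frac14(r+5)^2-1$. For $3\le s\le n/2$ it is at least
$$\tfrac12(s-2)(n-r-5)-2,$$
which is positive because $n>r+9$. This proves (iii).

## §3. Elliptics and higher genera

We prove (iv), using four known results.

- For a general $f\in M$ and a general effective divisor $P$ of any degree, one of $H^0$ and $H^1$ of $f^*T_{\mathbb P^r}(-P)$ vanishes [La].
- A proper subvariety of a simple abelian variety is of general type [U].
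- If $F\to W$ is a fibre space with general fibre $\Phi$, and $W$ is of general type, then $\kappa(F)=\kappa(\Phi)+\dim W$ [V].
- We have $\kappa(\overline M_{1,11})=0$, and $\kappa(\overline M_{1,n})=1$ for $n\ge12$ [BF].

By Brill–Noether theory, a general member of $M$ is given by a general element of $H^0(C,L)^{r+1}$, where $h^0(L)=\max(d-g+1,r+1)$. Let $\mathcal P$ be the universal Picard variety of degree $d$ over $M_{g,n}$. By Lemma 3, the fibre of $F_n\to\mathcal P$ through a general point is open in a linear space of dimension $\max(0,\chi)$. So $F_n$ is uniruled if $\chi>0$, and $F_n$ is birational to its image in $\mathcal P$ if $\chi\le0$.

Assume $\chi\le0$. Let $\Phi$ be the component through a general point of the fibre of $\mu|_{F_n}$. It is birational to a subvariety of $\operatorname{Pic}^d(C)$. There are three cases.

- If $d<g+r$, this subvariety lies in $W^r_d(C)$, so it is proper.
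- If $d\ge g+r$ and $\chi<0$, then [La] gives
$$\dim\Phi\le h^0\big(f^*T_{\mathbb P^r}(-\textstyle\sum p_i)\big)=\max(0,g+\chi)<g,$$
so again it is proper.
- If $d\ge g+r$ and $\chi=0$, then $M_n\to\mathcal P\times(\mathbb P^r)^n$ is birational by Lemma 3. So $F_n$ is birational to $\mathcal P$.

Since $C$ is general, its Jacobian is simple. Thus $\Phi$ is of general type in the first two cases, and $\kappa(\Phi)=0$ in the third. The image $\mu(F_n)$ contains a general point of $\overline M_{g,n}$. If that space is of general type, so is $\mu(F_n)$ by $(*)$. Applying [V] to the Stein factorization of $F_n\to\mu(F_n)$ gives the second assertion of (iv).

Finally let $g=1$ and $n\ge12$. If $\chi=0$, then $F_n$ is birational to $\mathcal P$, hence to $\overline M_{1,n+1}$, and $\kappa(F_n)=1$.

If $\chi<-r$, then the value of $\chi$ for $n-1$ points is still negative. By the second case above, $\mu$ is generically finite on $F_{n-1}$ and on $F_n$. Lemma 1, applied to a resolution of $\overline M_{1,n-1}$, gives $K_{F_{n-1}}\ge0$. Lemma 2 then gives $K_{F_n}\ge\psi_n$. The class $\psi_n$ is big on $\overline M_{1,n}$, being nef with $\psi_n^n=1/24$. Since $\mu(F_n)$ contains a general point, $F_n$ is of general type.

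## §4. Subvarieties

Part (v) follows from (i), because (i) applies to every family $M$, complete or not.

Let the points $x_1,\dots,x_n\in\mathbb P^2$ have algebraically independent affine coordinates. Let $Z$ be an irreducible variety of positive dimension consisting of degree $d$ maps through them. Let $z=(f,p_1,\dots,p_n)$ be a general point of $Z$. Its field of definition has transcendence degree at least $2n+1$ over $\mathbb Q$.

Let $M$ be the smallest variety of unmarked maps which is defined over $\overline{\mathbb Q}$ and contains $f$. Write
$$f^*T_{\mathbb P^2}=\mathcal O(a)\oplus\mathcal O(3d-a),\qquad a\ge3d/2 .$$
This is the generic splitting type on $M$. A map of this type is determined by the subbundle
$$f^*\Omega_{\mathbb P^2}(1)=\mathcal O(d-a)\oplus\mathcal O(a-2d)\subset\mathcal O^3 .$$
Such embeddings depend on $3d+6$ parameters. The automorphism group of the bundle has dimension at least $2a-3d+3$, and that of $\mathbb P^1$ has dimension 3. So
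$$\dim M\le6d-2a .$$

Hence the transcendence degree $m$ of $z$ over the field of definition of the unmarked map satisfies
$$m\ \ge\ 2n+1-(6d-2a)\ \ge\ 2a+3-\tfrac32d\ \ge\ a+3 .$$
Each marked point contributes at most 1 to $m$. After renumbering, $z'=(f,p_1,\dots,p_m)$ is therefore a generic point of $M_m$ over $\overline{\mathbb Q}$. By (i), the fibre component $F_m$ through $z'$ is of general type. Moreover $z'$ is generic on $F_m$ over the algebraic closure of $\mathbb Q(x_1,\dots,x_m)$, which is a field of definition of $F_m$.

Forgetting the last $n-m$ markings maps $Z$ into $F_m$. The fibres are finite, because $f(p_j)=x_j$. The closure of the image contains $z'$, so it is of general type by $(*)$. Hence $Z$ is of general type, which proves (v).

Some bound beyond that of (ii) is needed here. The curves with a fixed point of multiplicity $d-1$ form a linear system of dimension $2d$, so the conclusion of (v) fails for $n\le2d-1$.
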